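\documentclass[aps,prb,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Damped oscillators in interacting environments:\\ a Lifshitz-type free energy without the linear-response assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the free energy of an oscillator, collectively coupled to $N$ spins or fermionic lattice sites with
arbitrary bounded short-range interactions, is given by a Lifshitz-type formula in which the damping function is an
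operator of the environment. The error is of order $1/N$ at any fixed temperature and coupling strength, and this order
cannot be improved. It also vanishes as a power of $N$ uniformly down to zero temperature. Nothing is assumed about the
state of the environment, which may be critical or at phase coexistence. For translation-invariant coupling, the usual
formula with a frequency and temperature dependent damping function is asymptotically an upper bound, attained if and
only if the damping operator is self-averaging. For bilinear coupling, the usual formula is proved under a stability
condition, without which it can fail by an amount proportional to $N$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory of Casimir and van der Waals forces \cite{Lifshitz,DLP} expresses the free energy of a fluctuating field
through the linear response of the surrounding matter. The simplest formula of this kind is the free energy of a damped
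oscillator of frequency $\Omega$,
\be
F_\gamma=T\ln\left[\frac{\Omega}{T}\prod_{n=1}^\infty
\left(1+\frac{\Omega^2}{\omega_n^2}+\frac{\gamma(i\omega_n,T)}{\omega_n}\right)\right],\qquad \omega_n=2\pi nT,
\label{usual}
\ee
where $\gamma$ is the damping function and $\hbar=k_B=1$. It is exact for a bath of harmonic oscillators
\cite{Zwanzig,CL,FLO85,Weiss}. Barash \cite{Barash} identified it as a case of the general theory and extended it to
environments with further, unspecified internal processes, for which $\gamma$ depends on temperature. The extension
assumes that the environment responds linearly, with susceptibilities that the oscillator does not change. It comes with
no error estimate and no criterion for when this assumption holds.

Several lines of research bear on the assumption. Quantum central limit theorems show that a large environment acts as a
harmonic one if its constituents are independent \cite{Makri,Carollo,FM} or its correlations decay fast enough
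\cite{GVV}. They concern dynamics and correlation functions. For matter coupled to a cavity mode, the part of the free
energy proportional to the number of constituents $N$ is well understood \cite{HL,RLZ}. Formula \eqref{usual}, however,
describes a term of order $N^0$, which is known for special systems such as the Dicke model \cite{PF}.

For general interacting matter the closest results are the $1/N$ expansions of Lenk {\it et al.} \cite{Lenk} and
Rom\'an-Roche {\it et al.} \cite{RR}. These are saddle-point expansions without remainder bounds. They require the
connected correlation functions per site to stay finite, which can fail at a phase transition. In nuclear physics, the
perturbed static path approximation \cite{PBB,AA} integrates exactly over the static part of a collective coordinate and
treats the rest as Gaussian. It, too, uses thermally averaged response functions and has no remainder bound.

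This paper removes the assumption. The damping function is replaced with an operator of the environment, and the
Matsubara sum is taken before the thermal average. The resulting formula, Eq.~\eqref{main}, holds with an error $O(1/N)$
for every short-range lattice environment with bounded interactions, in any dimension and at any temperature. No decay of
correlations, energy gap or weak coupling is needed. Formula \eqref{usual} follows from it under explicit conditions, and
examples show that it fails without them.

The derivation uses integration over a coupling parameter, as in Ref.~\cite{Barash}, and the distinction between
macroscopic and fluctuation observables of Ref.~\cite{GVV}. The additional step is to subtract the expected operator free
energy from the Hamiltonian along the integration path. What remains can be estimated from locality and from
inequalities valid in every Gibbs state.

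Section \ref{sec:model} defines the model and states the result. Sections \ref{sec:variables}--\ref{sec:response} derive
the response function of the oscillator, and Section \ref{sec:free} obtains the free energy from it. Sections
\ref{sec:shift} and \ref{sec:bilinear} establish the connection to Eq.~\eqref{usual} for the two standard forms of the
coupling. Conclusions are drawn in Section \ref{sec:concl}.

\section{Basic equations for an oscillator coupled to an interacting environment}
\label{sec:model}

Let the environment occupy $N$ sites $\alpha$ of the lattice $\mathbb Z^d$, each carrying finitely many spin or fermion
states. The oscillator has position $Q$, momentum $P$ and unit mass, and energies are measured in a fixed microscopic
unit. The total Hamiltonian is
\be
H=\frac{P^2}{2}+\cH(q),\qquad \cH(q)=\sum_\alpha h_\alpha(q),\qquad q=\ve Q,\qquad \ve=N^{-1/2}.
\label{H}
\ee
The potential energy of the oscillator is included in $\cH$. The factor $\ve$ is the usual scaling that keeps the damping
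finite as $N\to\infty$. Two conditions are imposed.

(A) Each $h_\alpha(q)$ is Hermitian, is even in the fermion operators, and acts within a fixed distance $r_0$ of
$\alpha$. It is smooth in $q$. On every bounded interval of $q$, the norms of $h_\alpha$ and of each of its derivatives
are bounded uniformly in $\alpha$ and $N$.

(B) The oscillator is confined: $\cH(q)\ge N(aq^2-b)$ with constants $a,b>0$.

One may enlarge $b$ so that $\|h_\alpha(q)\|\le b$ for $|q|\le1$. Fix $q_0\ge2$ with $aq_0^2\ge8(2b+1)$.

The two main examples are built from an environment Hamiltonian $H_B$ and from sums $\cA$, $\cB$ of bounded single-site
operators:
\begin{align}
\cH(q)&=\tfrac12N\Omega^2q^2+e^{-iq\cA}H_Be^{iq\cA},\label{shift}\\
\cH(q)&=\tfrac12N(\Omega^2+\chi_0)q^2+H_B-q\cB.\label{bilinear}
\end{align}
The translation-invariant coupling \eqref{shift} is unitarily equivalent to
$\frac12(P-\ve\cA)^2+\frac12\Omega^2Q^2+H_B$, which also describes a cavity mode in the dipole gauge \cite{Lenk}. The
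bilinear coupling \eqref{bilinear}, with the counterterm $\chi_0$, is that of the extended model of Ref.~\cite{Barash}.
For a harmonic bath both give the Zwanzig-Caldeira-Leggett model \cite{FLO88}.

Let a prime denote $\p_q$. For real $s\ne0$ define
\be
G_s(q)=\int_0^\infty du\,e^{-u}\,e^{iu\cH/s}\,\cH'\,e^{-iu\cH/s},\qquad \kappa_s(q)=\frac{G_s'(q)}{N}.
\label{kappa}
\ee
These Hermitian operators act on the environment and do not depend on temperature. Integration by parts gives
\be
i[\cH,G_s]=s\,(G_s-\cH').
\label{Geq}
\ee
To see the meaning of $\kappa_s$, differentiate \eqref{Geq} with respect to $q$ and take the Gibbs average $\av{\cdot}_q$
with the Hamiltonian $\cH(q)$. For $\xi>0$ this gives
\be
\av{\kappa_\xi}_q=\frac{\av{\cH''}_q-\chi_{\cH'\cH'}(i\xi)}{N},\qquad
\chi_{AB}(i\xi)=\int_0^\infty dt\,e^{-\xi t}\av{i[A(t),B]}.
\label{kubo}
\ee
Thus $\kappa_\xi$ is the operator counterpart of $\Omega^2+\xi\gamma(i\xi,T)$.

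This operator can have negative eigenvalues, for instance on states with inverted populations, so the logarithm has to be
continued. Let $L(x)$ be any smooth real function that equals $\ln x$ for $x\ge1/2$ and is constant for sufficiently
negative $x$. Define
\be
W(q)=T\sum_{n=1}^\infty L\!\left(1+\frac{\kappa_{\omega_n}(q)}{\omega_n^2}\right),\qquad
e^{-F_*/T}=\sqrt{\frac{NT}{2\pi}}\int_{-q_0}^{q_0}dq\,\Tr_B\,e^{-[\cH(q)+W(q)]/T},
\label{main}
\ee
where $\Tr_B$ is the trace over the environment. The main result is the following.

{\it Assume (A) and (B), and fix any $T_0>0$. For all $N$ and all $0<T\le T_0$, the exact free energy
$F_{\rm tot}=-T\ln\Tr e^{-H/T}$ satisfies}
\be
|F_{\rm tot}-F_*|\le C\min\left\{\frac{1}{T^{p}N},\ \frac{1}{N^{1/(p+2)}}\right\}.
\label{bound}
\ee
{\it The finite exponent $p$ depends only on $d$. The constant $C$ depends only on $d$, $T_0$, $q_0$, $L$ and the
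constants in (A) and (B).}

Below, $C$ denotes constants of this kind, whose values may change from line to line.

\section{Slow and fast collective variables}
\label{sec:variables}

It is convenient first to modify the Hamiltonian at large displacements. Replace $\cH(q)$ with
\be
\cH(\varsigma(q))+Nv(q).
\label{modified}
\ee
Here $\varsigma$ is smooth, odd and nondecreasing, equals $q$ for $|q|\le q_0$, and is constant for $q\ge2q_0$. The
function $v\ge0$ is smooth, vanishes for $|q|\le q_0$, and equals $|q|$ for $|q|\ge2q_0$. Apart from the scalar $v$, the
local terms are now bounded on the whole axis, and so are all their derivatives. Section \ref{sec:free} shows that the
replacement changes both free energies in \eqref{bound} by at most $C/N$. Until then $\cH$ stands for \eqref{modified}.

Introduce a coupling parameter $0<\lambda\le1$ and a cutoff $0<\delta\le1/2$, and consider frequencies $|s|\ge\delta$. The
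symbol $\cO(\ve^k)$ denotes a quantity bounded by $C\delta^{-p}\ve^k$ for some $p$ depending only on $d$, uniformly in
$N$, $\lambda$, $s$, $\delta$ and $T\le T_0$.

Call an operator {\it extensive} if it has the form $E(q)=\sum_\alpha\sum_{r\ge0}E_{\alpha r}(q)$, where $E_{\alpha r}$ is
even, acts in the ball of radius $r$ about $\alpha$, and
\be
\sup_{\alpha,r,q}\,(1+r)^k\|\p_q^jE_{\alpha r}(q)\|=\cO(1)\quad\text{for each } j,k\ge0.
\label{ext}
\ee
Then $\|E\|/N=\cO(1)$, and $e=E/N$ will be called a {\it density}. The operators $\cH'$, $E'$, $[\cH,E]$ and $[E_1,E_2]$
are extensive. For the commutators this holds because a term of radius $r$ fails to commute with at most $C(1+r+r')^d$
terms of radius $r'$, and each such commutator acts within radius $r+2r'$.

The operators $G_s$ and $\p_sG_s$ are extensive as well. Let $o_r(t)$ be the local term of $\cH'$ at $\alpha$, evolved for
a time $t$ with those terms of $\cH$ that lie within distance $r$ of $\alpha$, and set $o_r=0$ for $r<r_0$. The
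Lieb-Robinson bound for bounded finite-range interactions of spins or fermions \cite{LR,NSY} gives
\[
\|o_r-o_{r-1}\|\le C\min\{1,e^{C|t|-r}\}.
\]
Direct differentiation gives $\|\p_q^jo_r\|\le C_j(1+|t|)^j(1+r)^{jd}$. The Landau-Kolmogorov inequality
$\sup\|\p_q^jo\|^2\le C_j\sup\|o\|\,\sup\|\p_q^{2j}o\|$ combines the two estimates into
\be
(1+r)^k\|\p_q^j(o_r-o_{r-1})\|\le C_{jk}(1+|t|)^{j+jd+k}.
\ee
Setting $t=u/s$ and integrating with the weights $e^{-u}$ and $(1-u)e^{-u}/s$ proves the claim. With $j=1$ and $k=2$ one
also obtains, for all $s\ne0$,
\be
\|\kappa_s\|\le C(1+1/|s|)^{d+3}.
\label{kappanorm}
\ee

The coupling parameter is introduced by writing $q=\lambda\ve Q$, so that $P=\lambda\Pi$ with $\Pi=-i\ve\p_q$. The
following operators will be called {\it fast}:
\be
P,\qquad f=\ve\cH',\qquad \ve\, i[\cH,E]\quad(E\text{ extensive and Hermitian}),\qquad \ve\cdot1.
\label{fast}
\ee
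The last one is included for bookkeeping.

A {\it word of degree $k$} is a product of a bounded number of factors, of which exactly $k$ are fast. The other factors
are densities or exponentials $\exp(i\tau e)$ of Hermitian densities. Let $\cW_k$ be the class of sums and integrals of
such words, with \eqref{ext} holding uniformly and with weights whose absolute moments in the variables $\tau$, including
the total weight, are all $\cO(1)$. Estimates will be made for single words. They grow at most polynomially in $\tau$ and
therefore extend to $\cW_k$.

Elements of $\cW_0$ are called {\it slow}, and their norms are $\cO(1)$. If $e$ is a Hermitian density and $\phi$ is smooth
with bounded derivatives, then $\phi(e)$ is slow. To see this, cut $\phi$ off outside the spectrum of $e$ and use its
Fourier representation.

By the above, $e'$ and $[E,e]$ are densities, $[e_1,e_2]$ is $\ve^2$ times a density, and the commutator of two fast
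operators is a density. Any derivation $\nabla$ acts on the exponentials by Duhamel's formula,
\be
\nabla\exp(i\tau e)=i\tau\int_0^1du\,\exp(iu\tau e)\,(\nabla e)\exp\bigl(i(1-u)\tau e\bigr).
\label{duhamel}
\ee
Hence $\p_q$, $[E,\cdot\,]$ and $[\cH,\cdot\,]$ preserve $\cW_0$, and the Leibniz rule gives
\be
[\cW_j,\cW_k]\subset\cW_{j+k-2}+\ve\,\cW_{j+k-1}+\ve^2\cW_{j+k},
\label{comm}
\ee
where classes with a negative index are zero.

Now define
\be
z=\frac{\lambda}{s},\qquad X_s=1+z^2\kappa_s,\qquad W_\lambda=T\sum_{\omega_n\ge\delta}L(X_{\omega_n}).
\ee
The operator $W_\lambda$ is slow, because $L(x)/(x-1)$ is smooth and $T\sum_{\omega_n\ge\delta}\omega_n^{-2}\le C/\delta$.
The interpolating Hamiltonian is
\be
H_\lambda=\frac{P^2}{2}+\cH+V,\qquad V=W_1-W_\lambda.
\label{Hlambda}
\ee
It equals $H$ at $\lambda=1$, and at $\lambda\to0$ it describes a classical oscillator in the potential $\cH+W_1$.

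Write $\cD A=i[H_\lambda,A]$ and $A\circ B=(AB+BA)/2$. The exact equations of motion are
\be
\cD Q=P,\qquad \cD\Pi=-f-\ve V',\qquad
\cD(\ve E)=\ve\,i[\cH,E]+\lambda P\circ\frac{E'}{N}+\ve\,i[V,E].
\label{eom}
\ee
The last of these, together with \eqref{duhamel}, gives
\be
\cD\,\cW_0\subset\ve\,\cW_1.
\label{slow}
\ee

\section{Equilibrium fluctuations of the collective variables}
\label{sec:fluct}

In this section and the next two, $\av{\cdot}$ and $\chi$ refer to the Gibbs state and dynamics of $H_\lambda$. At finite
$N$ the potential is smooth and grows linearly, so all spectral sums below converge absolutely. For Hermitian $A$ and $B$
put
\[
\sigma(A,B)=\av{i[A,B]},\qquad c(A)=\sigma(\cD A,A)=\av{[A,[H_\lambda,A]]}.
\]
Stationarity gives $\sigma(\cD A,B)=-\sigma(A,\cD B)$.

For eigenstates $j$, $l$ with energies $\mathcal E_j$, $\mathcal E_l$ and probabilities $\rho_j$, $\rho_l$, let
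$\omega=\mathcal E_j-\mathcal E_l$ and $\Delta\rho=\rho_l-\rho_j=(\rho_j+\rho_l)\tanh(\omega/2T)$. Then
\begin{gather}
c(A)=\sum_{jl}\omega\Delta\rho\,|A_{jl}|^2\ge0,\qquad
\sigma(A,B)=-i\sum_{jl}\Delta\rho\,A_{jl}B_{lj},\qquad
\chi_{AB}(i\xi)=\sum_{jl}\frac{\Delta\rho\,A_{jl}B_{lj}}{\omega+i\xi},\label{spectral}\\
\av{\cD A\circ B}-T\sigma(B,A)=i\sum_{jl}\Delta\rho\left(\frac{\omega}{2}\coth\frac{\omega}{2T}-T\right)A_{jl}B_{lj}.
\end{gather}
The last bracket lies between $0$ and $|\omega|/2$. The Schwarz inequality therefore gives
\be
|\av{\cD A\circ B}-T\sigma(B,A)|\le\tfrac12\sqrt{c(A)c(B)},
\label{equip}
\ee
a bilinear relative of the inequalities of Refs.~\cite{FB,DLS}. In the same way,
\be
|\xi\chi_{AB}(i\xi)-\sigma(A,B)|\le\|A\|_\xi\|B\|_\xi,\qquad
\|A\|_\xi^2\equiv\sum_{jl}\frac{\omega\Delta\rho\,|A_{jl}|^2}{\sqrt{\omega^2+\xi^2}}
\le\min\left\{2\av{A^2},\frac{c(A)}{\xi}\right\}.
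\label{semi}
\ee

The aim of this section is to prove
\be
\av{\cW_1}=\cO(\ve),\qquad \av{\cW_k}=\cO(1)\quad(k\le4).
\label{moments}
\ee
These bounds hold even at a critical point, because fast operators are essentially time derivatives. Indeed, by
\eqref{eom} each of the first three operators in \eqref{fast} has the form
\be
\Phi=\cD S+\Xi,\qquad S=Q,\ -\Pi,\ \ve E,
\ee
respectively. Here $\Xi=0$ for $\Phi=P$. Otherwise $\Xi\in\cW_1$, and its only fast factors are $P$ and $\ve$. In all
cases $[S,\cW_0]\subset\ve\cW_0$, and the commutator of $S$ with a fast operator is slow. Equations \eqref{eom} also show
that for $A=Q,\Pi,P,\ve E$
\be
[A,[H_\lambda,A]]=m+\ve P\circ m_1,
\label{double}
\ee
with slow $m$ and $m_1$, where $m_1=0$ unless $A=\ve E$.

{\it Second moments.} Taking $A=Q$ and $B=P$ in \eqref{equip} gives $\av{P^2}\le T+\frac12\sqrt{c(P)}=\cO(1)$. Hence
$c(S)$, $c(\Phi)$ and $\av{\Xi^2}$ are $\cO(1)$ in all cases. Taking $A=S$ and $B=\Phi$ then gives
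$\av{\Phi^2}\le\cO(1)(1+\av{\Phi^2}^{1/2})$, so $\av{\Phi^2}=\cO(1)$. In a word of degree at most two, the fast factors can
be commuted to the ends at the cost of words of lower degree. The Schwarz inequality then proves $\av{\cW_k}=\cO(1)$ for
$k\le2$.

{\it First moments.} Let $m$ be slow and Hermitian. By \eqref{slow} and \eqref{comm}, $c(m)=\cO(\ve^2)$. Also
$\sigma(m,S)=\cO(\ve)$, so \eqref{equip} gives $\av{\cD S\circ m}=\cO(\ve)$. The case $S=Q$ reads
$\av{P\circ m}=\cO(\ve)$, which implies $\av{\Xi\circ m}=\cO(\ve)$. Thus $\av{\Phi\circ m}=\cO(\ve)$ for every fast
$\Phi$. Up to $\ve\cW_0$, any word of degree one is a complex combination of such products. This proves the first bound in
\eqref{moments}.

{\it Fourth moments.} Let $\mu(\Phi)=1+\av{\Phi^4}$. A word $w$ with fast factors $\Phi_1,\dots,\Phi_k$, $k\le4$, obeys
\be
|\av w|\le\cO(1)\prod_i\mu(\Phi_i)^{1/4}.
\label{holder}
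\ee
To see this, reorder $w$ as $\Phi_1\Phi_2m\Phi_3\Phi_4$, omitting absent factors. The reordering produces only words with
fewer of the same fast factors. Then apply the Schwarz inequality and use
\[
\av{\Phi_1\Phi_2^2\Phi_1}=\av{\Phi_1^2\Phi_2^2}+\cO(1),\qquad
|\av{\Phi_1^2\Phi_2^2}|^2\le\mu(\Phi_1)\mu(\Phi_2).
\]

Next take $A=S$ and $B=\Phi^3$ in \eqref{equip}. One has $\sigma(\Phi^3,S)\in\av{\cW_2}=\cO(1)$ and
\be
c(\Phi^3)=\sum_{j,l=0}^2\av{\Phi^{j+l}\,[\Phi,[H_\lambda,\Phi]]\,\Phi^{4-j-l}}.
\ee
For $\Phi=P$, Eqs.~\eqref{double} and \eqref{holder} give $c(P^3)\le\cO(1)\mu(P)$. Thus $\mu(P)\le\cO(1)\mu(P)^{1/2}$, and
$\mu(P)=\cO(1)$. For the other fast operators $\ve\Phi$ is a density, so the second term of \eqref{double} contributes
words with fast factors $P,\Phi,\Phi,\Phi$. Again $c(\Phi^3)\le\cO(1)\mu(\Phi)$, while
$|\av{\Xi\circ\Phi^3}|\le\cO(1)\mu(\Phi)^{3/4}$. It follows that $\mu(\Phi)\le\cO(1)\mu(\Phi)^{3/4}$. Hence
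$\mu(\Phi)=\cO(1)$, which completes the proof of \eqref{moments}.

These bounds lead to simple rules of calculation. Let $\cR=\ve(\cW_0+\cW_2)$, and write $A\simeq B$ if $A-B\in\cR$. By
\eqref{comm} and \eqref{slow}, the slow factors in an element of $\cW_1$ can be reordered freely and treated as constant
in time, modulo $\cR$. For $R,R_1\in\cR$ and $A\in\cW_1$, and for slow $m_i$ and fast $\Phi_i$,
\be
\av{RR_1}=\cO(\ve^2),\qquad \sigma(R,A)=\cO(\ve^2),\qquad
\sigma(m_1\Phi_1,m_2\Phi_2)=\av{m_1m_2\,i[\Phi_1,\Phi_2]}+\cO(\ve^2).
\label{rules}
\ee
Here $\sigma$ is extended bilinearly. In each case the neglected operators lie in $\ve\cW_1$ or in $\ve^2\cW_k$ with
$k\le4$, so \eqref{moments} applies.

\section{Response function of the oscillator}
\label{sec:response}

By \eqref{Geq}, the operator $U_s=\ve G_s=f+\ve\,i[\cH,G_s/s]$ is a sum of two fast operators. Equations \eqref{eom} give
\be
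(1-\cD/s)P\simeq P+zf,\qquad (1-\cD/s)U_s\simeq f-z\kappa_sP,\qquad i[P,U_s]=\lambda\kappa_s.
\label{closed}
\ee
Eliminating $f$ yields a closed equation of motion,
\be
(1-\cD/s)(P-zU_s)\simeq X_sP.
\label{langevin}
\ee
Before dividing by $X_s$, one has to show that its small and negative values are improbable.

Let $\eta$ be a smooth real function supported in $[1/2,3/4]$ with $\int\eta^2dx=1$, and put
$\theta(x)=\int_x^\infty\eta^2dx'$. By \eqref{kappanorm} there is a constant $s_*$ such that $\theta(X_s)=0$ for
$|s|\ge s_*$. For $\delta\le|s|\le s_*$ take $A=\eta(X_s)\circ(P-zU_s)$. Then $\cD A\simeq sA-s\,\eta(X_s)X_sP$ by
\eqref{langevin}, and \eqref{rules} gives
\be
0\le c(A)=s^2\av{\eta^2(X_s)X_s(X_s-1)}+\cO(\ve^2).
\ee
On the support of $\eta$ one has $x(x-1)\le-3/16$. Therefore $\av{\eta^2(X_s)}=\cO(\ve^2)$.

Since $\p_sX_s$ is a density, \eqref{duhamel} and \eqref{comm} now give
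\[
\p_s\av{\theta(X_s)}=-\av{\eta(X_s)\,(\p_sX_s)\,\eta(X_s)}+\cO(\ve^2)=\cO(\ve^2).
\]
Integration from $\pm s_*$ to $s$ yields
\be
\av{\theta(X_s)}=\cO(\ve^2).
\label{stable}
\ee
In particular, the probability that $X_s\le1/2$ is $\cO(1/N)$.

Let $\psi=dL/dx$, and define
\be
g_s=\frac{1-X_s\psi(X_s)}{z},\qquad y_s=\frac{\psi(X_s)-1}{z}\circ P-\psi(X_s)\circ U_s,\qquad Y_s=P+zy_s.
\ee
Both numerators vanish at $X_s=1$, so both fractions equal $z\kappa_s$ times a smooth function of $X_s$. Hence $g_s$ is
slow and $y_s\in\cW_1$, uniformly as $z\to0$.

The function $1-x\psi(x)$ vanishes for $x\ge1/2$, and $\theta=1$ elsewhere, so $g_s=\theta(X_s)g_s\theta(X_s)$. For any
slow $m$, Eqs.~\eqref{comm} and \eqref{stable} then give
\be
\av{g_sm}=\av{\theta(X_s)\,g_sm\,\theta(X_s)}+\cO(\ve^2)=\cO(\ve^2).
\label{gsmall}
\ee

From \eqref{closed} one finds $(1-\cD/s)y_s\simeq-g_sP-f$. Since $\cD P/s=z\cD\Pi$ and $\cD\Pi\simeq-f$, there is an exact
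identity
\be
P=(1-\cD/s)Y_s+z\Sigma_s,\qquad \Sigma_s=\cD\Pi-(1-\cD/s)y_s=g_s\circ P+R_s,\qquad R_s\in\cR.
\ee
Insert it with $s=\xi$ in the first argument of $\chi_{PP}$, and in the remaining term with $s=-\xi$ in the second
argument. Using $\xi\chi_{AB}=\sigma\bigl((1-\cD/\xi)^{-1}A,B\bigr)$ and stationarity, one obtains, with $z=\lambda/\xi$,
\be
\xi\chi_{PP}(i\xi)=z\left[\sigma(y_\xi,P)+\sigma(\Sigma_\xi,Y_{-\xi})-z\,\xi\chi_{\Sigma_\xi\Sigma_{-\xi}}(i\xi)\right].
\label{three}
\ee

By \eqref{rules} and \eqref{closed}, the first term in the bracket is $\lambda\av{\psi(X_\xi)\kappa_\xi}+\cO(\ve^2)$.

By \eqref{rules} and \eqref{gsmall}, $\sigma(g_s\circ P,A)=\cO(\ve^2)$ for every $A\in\cW_1+\cR$. Hence the second term is
$\cO(\ve^2)$, and so are $\sigma(\Sigma_\xi,\Sigma_{-\xi})$ and $c(g_s\circ P)$.

For the third term use \eqref{semi}, bounding $\|g_s\circ P\|_\xi$ through $c(g_s\circ P)$ and $\|R_s\|_\xi$ through
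$\av{R_s^2}$. This gives $\|\Sigma_{\pm\xi}\|_\xi=\cO(\ve)$, so the third term is $\cO(\ve^2)$ too. Altogether,
\be
\chi_{PP}(i\xi)=\av{(X_\xi-1)\psi(X_\xi)}+\frac{\lambda}{\xi^2}\,\cO(\ve^2),\qquad \xi\ge\delta.
\label{response}
\ee

\section{Free energy of the oscillator and the environment}
\label{sec:free}

Let $\mathcal F(\lambda)=-T\ln\bigl(\lambda\Tr e^{-H_\lambda/T}\bigr)$. The kinetic term of \eqref{Hlambda} is
$-(\lambda^2/2N)\p_q^2$, so at fixed $N$ the limit $\lambda\to0$ is the ordinary classical limit. The Feynman-Kac formula
and dominated convergence \cite{Simon} give
\be
e^{-\mathcal F(+0)/T}=\sqrt{\frac{NT}{2\pi}}\int_{-\infty}^\infty dq\,\Tr_B\,e^{-(\cH+W_1)/T}.
\label{classical}
\ee
The derivative along the path is
\be
\lambda\frac{d\mathcal F}{d\lambda}=\av{P^2}-T-2T\sum_{\omega_n\ge\delta}\av{(X_{\omega_n}-1)\psi(X_{\omega_n})}.
\label{dF}
\ee

The numbers $\nu_{jl}=\omega\Delta\rho\,|Q_{jl}|^2$ are nonnegative and sum to $c(Q)=1$. Since $P=\cD Q$, one has
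$\av{P^2}=\sum\nu_{jl}(\omega/2)\coth(\omega/2T)$ and $\chi_{PP}(i\xi)=\sum\nu_{jl}\,\omega^2/(\omega^2+\xi^2)$. The
partial fraction expansion of the hyperbolic cotangent and Jensen's inequality give
\be
\av{P^2}=T+2T\sum_{n=1}^\infty\chi_{PP}(i\omega_n),\qquad
0\le\chi_{PP}(i\xi)\le\frac{\lambda^2K}{\lambda^2K+\xi^2},
\label{sumrule}
\ee
where $K=\cO(1)$ is an upper bound for $c(\Pi)$, uniform in $\lambda$.

Insert \eqref{sumrule} in \eqref{dF}. For $\omega_n\ge\delta$ the leading terms cancel by \eqref{response}. For
$\omega_n<\delta$ use the inequality in \eqref{sumrule}. Integration over $\lambda$ gives
\be
|\mathcal F(1)-\mathcal F(+0)|\le\cO(\ve^2)+T\sum_{0<\omega_n<\delta}\ln\left(1+\frac{K}{\omega_n^2}\right)
\le\frac{C}{\delta^{p}N}+C\delta\ln\frac1\delta.
\label{integrated}
\ee
In the last step the sum of a decreasing function was bounded by its integral.

The same comparison applies to $W$, using \eqref{kappanorm} and $|L(x)|\le C\ln(1+|x-1|)$. It gives
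\be
\|W-W_1\|\le C\delta\ln\frac1\delta,\qquad \|W\|\le C.
\label{Wnorm}
\ee
Thus $W_1$ can be replaced with $W$ in \eqref{classical} within the accuracy of \eqref{integrated}.

For $\delta=\min(2\pi T,1/2)$ no positive Matsubara frequency lies below $\delta$, and the logarithmic terms are absent.
This gives the first bound in \eqref{bound}. The choice $\delta=\frac12N^{-1/(p+1)}$ gives the second.

It remains to undo the modification \eqref{modified}. By the choice of $q_0$, both the original and the modified $\cH$ are
at least $N(b+1+a_1|q|)$ for $|q|\ge q_0/2$, with some constant $a_1>0$. Both are at most $Nb$ for $|q|\le1$. In view of
\eqref{Wnorm}, the region $|q|>q_0$ has relative weight at most $Ce^{-(N-C)/T}$ in \eqref{classical}. Dropping it changes
the free energy by at most $C/N$ and gives $F_*$.

For the exact partition function $Z$, choose smooth $j_1(q)$ and $j_2(q)$ with $j_1^2+j_2^2=1$, supported in $|q|<q_0$ and
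$|q|>q_0/2$, respectively. The localization identity \cite{CFKS}
\[
H=j_1Hj_1+j_2Hj_2-\frac{j_1'^2+j_2'^2}{2N}
\]
and the minimax principle give, for either Hamiltonian,
\be
Z_{\rm in}\le Z\le e^{C/NT}(Z_{\rm in}+Z_{\rm out}).
\ee
Here $Z_{\rm in}$ refers to the interval $|q|<q_0$ with Dirichlet conditions and is the same for both Hamiltonians, while
$Z_{\rm out}$ refers to $P^2/2+N(b+1+a_1|q|)$.

Let $\mathcal N$ be the number of states of the environment. Trial states supported in $|q|\le1$ give
$Z_{\rm in}\ge\mathcal Ne^{-(Nb+C/N)/T}$. The Golden-Thompson inequality gives $Z_{\rm out}\le C\mathcal Ne^{-N(b+1)/T}$.
Both free energies therefore lie within $C/N$ of $-T\ln Z_{\rm in}$. This completes the proof of \eqref{bound}.

Since the second bound is uniform in $T$, one may let $T\to0$ at fixed $N$. The ground state energy of $H$ then equals, to
within $CN^{-1/(p+2)}$, the minimum over $|q|\le q_0$ of the lowest eigenvalue of
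\be
\cH(q)+\int_0^\infty\frac{d\xi}{2\pi}\,L\!\left(1+\frac{\kappa_\xi(q)}{\xi^2}\right).
\ee

The order $1/N$ in \eqref{bound} cannot be improved under (A) and (B). Take $\cH=N(\Omega^2q^2/2+q^4)$, so that
$\kappa_s=\Omega^2+12q^2$, and put $\ell=2T\sum_{n\ge1}(\omega_n^2+\Omega^2)^{-1}$. To first order in $1/N$, the quartic
term adds $3(T/\Omega^2+\ell)^2/N$ to $F_{\rm tot}$ and $(3T^2/\Omega^4+6\ell T/\Omega^2)/N$ to $F_*$. The difference is
$3\ell^2/N$.

From here on the temperature is fixed, and constants may depend on it. The operator $W$ can then be separated from $\cH$
in the exponent:
\be
\Tr_B\,e^{-(\cH+W)/T}=\av{e^{-W/T}}_q\,\Tr_B\,e^{-\cH/T}\,[1+O(1/N)].
\label{factor}
\ee
To prove this, put $\phi=e^{-(1-t)W/T}$ and $I(t)=\Tr_B[e^{-(\cH+tW)/T}\phi]$ for $0\le t\le1$. In the notation of
\eqref{spectral}, now applied to $\cH+tW$,
\[
\av\phi\,\frac{d\ln I}{dt}=\sum_{jl}\frac{\Delta\rho}{\omega}
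\left(\frac{\omega}{2T}\coth\frac{\omega}{2T}-1\right)W_{jl}\phi_{lj}.
\]
Since $0\le x\coth x-1\le x^2/3$, the sum is at most $\sqrt{c(W)c(\phi)}/12T^2$ in modulus. At fixed $T$ the operator $W$
is slow, so $\|[W,[\cH,W]]\|\le C/N$ by \eqref{comm}. Two applications of Duhamel's formula give the same bound for
$\phi$. As $\av\phi\ge e^{-\|W\|/T}$, it follows that $|\ln I(1)-\ln I(0)|\le C/N$, which is \eqref{factor}.

If $\kappa_{\omega_n}$ is replaced with its average \eqref{kubo}, Eq.~\eqref{main} takes the form of the perturbed static
path approximation \cite{PBB,AA}. The next section shows that this replacement is not always allowed.

\section{Connection to the free energy with an averaged damping function}
\label{sec:shift}

For the translation-invariant coupling \eqref{shift}, definition \eqref{kappa} gives
$\kappa_\xi(q)=e^{-iq\cA}[\Omega^2+\xi\hat\gamma(i\xi)]e^{iq\cA}$, where
\be
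\hat\gamma(i\xi)=\frac{\xi}{N}\int_0^\infty dt\,e^{-\xi t}\,i[\cA(t),\cA],\qquad \cA(t)=e^{itH_B}\cA e^{-itH_B}.
\label{gammahat}
\ee
The average of this damping operator in the unperturbed environment is the usual damping function,
$\av{\hat\gamma(i\xi)}_B=\gamma(i\xi,T)\ge0$.

The integral over $q$ in \eqref{main} is now Gaussian, up to an exponentially small tail. Let $F=F_{\rm tot}-F_B$ be the
free energy of the damped oscillator, where $F_B$ is that of the environment alone. With \eqref{factor} one gets
\be
F=T\ln\frac{\Omega}{T}-T\ln\Bigl\langle\exp\Bigl[-\sum_{n=1}^\infty L(x_n)\Bigr]\Bigr\rangle_B+O(1/N),\qquad
x_n=1+\frac{\Omega^2}{\omega_n^2}+\frac{\hat\gamma(i\omega_n)}{\omega_n}.
\label{averaged}
\ee
Thus the thermal average applies to the partition function of the damped oscillator as a whole, whereas in \eqref{usual}
it applies to the damping function.

Let $u_n$ be the standard deviation of $x_n$ in the unperturbed environment. By \eqref{kappanorm}, $u_n\le C/n^2$, and the
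spectra of all $x_n$ lie in a fixed interval. Choose $L$ with $d^2L/dx^2<0$ on that interval. Since $\av{x_n}_B\ge1$,
Taylor's formula gives, with a constant $C_0>0$,
\[
C_0u_n^2\le\ln\av{x_n}_B-\av{L(x_n)}_B\le Cu_n^2.
\]
For $W=T\sum_nL(x_n)$, Jensen's inequality, Taylor's formula and the triangle inequality for standard deviations give
\[
0\le\av W_B+T\ln\av{e^{-W/T}}_B\le C\Var W\le C\Bigl(\sum_nu_n\Bigr)^2.
\]
Combining these with \eqref{averaged}, one obtains
\be
C_0T\sum_{n=1}^\infty u_n^2-\frac CN\ \le\ F_\gamma-F\ \le\ C\Bigl(\sum_{n=1}^\infty u_n\Bigr)^2+\frac CN.
\label{twosided}
\ee
Hence {\it formula \eqref{usual} is an upper bound on $F$ up to $O(1/N)$. It becomes exact as $N\to\infty$ if and only if
the variance of $\hat\gamma(i\omega_n)$ tends to zero for every $n\ge1$.}

In two broad cases $\Var\kappa_{\omega_n}\le C/N$ uniformly in $n$, so that \eqref{usual} holds with an error $O(1/N)$.

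The first is an environment with decaying correlations. Suppose that the covariance of any two operators of unit norm,
acting in balls of radius $r$ about $\alpha$ and $\beta$, is at most $C(1+r)^k(1+|\alpha-\beta|)^{-d-1}$ for some $k$. The
variance bound then follows by summing over the terms in \eqref{ext}. For spins and fermions this condition always holds
above a temperature independent of $N$ \cite{Kliesch}.

The second is a metal with arbitrary bounded disorder, at any temperature. Here $H_B$ and $\cA$ are bilinear in fermion
operators and conserve the particle number, with a bounded number of orbitals per site. Then $N\xi\hat\gamma(i\xi)$ is
bilinear with a uniformly bounded one-particle matrix, and Wick's theorem gives the variance bound.

The Hamiltonian \eqref{shift} contains no temperature dependent parameters, so the internal energy is
$\p(F/T)/\p(1/T)$. The internal energy of Ref.~\cite{Barash}, including its term with $\p\gamma/\p T$, is therefore
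asymptotically correct when integrated over $1/T$ between any two temperatures at which the variances vanish.

The following example shows that the criterion can fail. Let each site of a square with free boundaries carry an Ising
spin $\zeta_\alpha=\pm1$ and a two-level system with Pauli matrices $\tau_\alpha$. The two-level system is coupled to the
oscillator when $\zeta_\alpha=1$:
\be
H_B=-J\sum_{\langle\alpha\beta\rangle}\zeta_\alpha\zeta_\beta-\frac\Delta2\sum_\alpha\tau^z_\alpha,\qquad
\cA=g\sum_\alpha\frac{1+\zeta_\alpha}{2}\,\tau^x_\alpha,
\ee
with $J,\Delta,g>0$. From \eqref{gammahat},
\be
\hat\gamma(i\xi)=\frac{g^2\Delta\,\xi}{\xi^2+\Delta^2}\,\frac1N\sum_\alpha(1+\zeta_\alpha)\tau_\alpha^z.
\ee
The last factor equals $(1+\bar\zeta)\tanh(\Delta/2T)$, where $\bar\zeta$ is the magnetization per site, plus an
uncorrelated term of variance $O(1/N)$.

For the square Ising model, $\av{\bar\zeta^2}=O(1/N)$ above $T_c$, and $\av{\bar\zeta^2}$ is of exact order $N^{-1/8}$ at
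$T_c$. Below $T_c$, $\bar\zeta$ tends in distribution to $\pm m_*$ with equal probabilities, where $m_*$ is the
spontaneous magnetization \cite{MW,CHI,Ellis}. By \eqref{twosided}, the error of \eqref{usual} is $O(1/N)$ above $T_c$ and
of exact order $N^{-1/8}$ at $T_c$. Below $T_c$ it does not vanish, and \eqref{averaged} gives
\be
\lim_{N\to\infty}e^{-F/T}=\tfrac12\left(e^{-F_+/T}+e^{-F_-/T}\right),
\label{phases}
\ee
where $F_\pm$ is \eqref{usual} with the damping function $(1\pm m_*)\gamma$. For large $g$,
$F_\gamma\sim(g/2)\sqrt{\Delta\tanh(\Delta/2T)}$, so the limiting ratio $F/F_\gamma$ tends to $\sqrt{1-m_*}$. Formula
\eqref{averaged} is accurate to $O(1/N)$ in all three regimes.

Equation \eqref{phases} assigns to each phase its own Lifshitz free energy. This prescription has been used to predict
Casimir-induced shifts of phase equilibria \cite{Bimonte,Carlsson}. For a single mode it follows here from the microscopic
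Hamiltonian.

\section{Connection to the extended model with bilinear coupling}
\label{sec:bilinear}

In \eqref{bilinear}, let $\av\cB_B=0$ and let $\chi_0$ be the isothermal susceptibility of $\cB$ per site, assumed bounded
in $N$. Equation \eqref{kubo} at $q=0$ gives
\be
\av{\kappa_\xi}_0=\Omega^2+\xi\gamma(i\xi,T),\qquad \xi\gamma(i\xi,T)=\chi_0-\frac{\chi_{\cB\cB}(i\xi)}{N}\ge0.
\ee
This is the damping function of Ref.~\cite{Barash}, with cross susceptibilities between the constituents included. From
\eqref{main} and \eqref{factor},
\be
e^{-F/T}=\sqrt{\frac{NT}{2\pi}}\int_{-q_0}^{q_0}dq\,e^{-N\varphi(q)/T}\av{e^{-W/T}}_q\,[1+O(1/N)],\qquad
N\varphi(q)=-T\ln\Tr_Be^{-\cH(q)/T}-F_B.
\label{static}
\ee
The static potential satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=\Omega^2$.

Suppose that two conditions hold uniformly in $N$ and $n$.

(i) The origin is globally stable: $\varphi(q)\ge a_2q^2$ for $|q|\le q_0$, with a constant $a_2>0$.

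(ii) In a fixed neighborhood of $q=0$, the function $\varphi$ has four bounded derivatives, $\av{\kappa_{\omega_n}}_q$ has
two, and the variance of $\kappa_{\omega_n}$ is $O(1/N)$.

By (ii) and Taylor's formula, $\kappa_{\omega_n}$ can be replaced with its average near $q=0$ at a relative cost
$O(1/N)$. By (i) and \eqref{Wnorm}, the rest of the integral is exponentially small. Laplace's method then gives
\be
F=F_\gamma+O(1/N).
\ee
This proves the result of Ref.~\cite{Barash} under (i) and (ii). Condition (ii) is automatic for mutually independent
constituents, whatever their bounded internal Hamiltonians, because $\varphi$ and $\kappa_s$ are then averages of
single-site terms.

Condition (i) is not automatic, since the counterterm fixes only the curvature of $\varphi$ at the origin. Take independent
spins 1 with $H_B=\Delta\sum_\alpha(S_\alpha^z)^2$ and $\cB=g\sum_\alpha S^z_\alpha$. Then
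$\chi_0=2g^2/[T(e^{\Delta/T}+2)]$, and
\be
\varphi(q)=\frac{\Omega^2+\chi_0}{2}q^2-T\ln\frac{1+2e^{-\Delta/T}\cosh(gq/T)}{1+2e^{-\Delta/T}},\qquad
\min\varphi\le\Delta+T\ln3-\frac{g^2}{2(\Omega^2+\chi_0)}.
\ee
For $g^2>2\Delta\Omega^2$ and sufficiently low $T$ the minimum is negative. This is a first-order version of the
superradiant instability \cite{HL}. Equation \eqref{static} then gives $F/N\to\min\varphi<0$, while $F_\gamma$ does not
depend on $N$. Formula \eqref{usual} thus fails by an amount proportional to $N$, although the coupling to each
constituent tends to zero. Formula \eqref{main} remains accurate to $O(1/N)$.

\section{Conclusions}
\label{sec:concl}

The Lifshitz-type free energy of a damped oscillator holds for an arbitrary short-range interacting environment, provided
the damping function is kept as an operator. The error is $O(1/N)$ at every fixed temperature and tends to zero uniformly
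down to $T=0$. For translation-invariant coupling, the formula with a frequency and temperature dependent damping function
is recovered exactly when this operator is self-averaging. For bilinear coupling it is recovered under explicit regularity
and stability conditions, and the stability condition cannot be dropped.

The proof covers one oscillator and bounded finite-range interactions. It does not cover a continuum of field modes,
unbounded phonon coordinates or long-range Coulomb forces. The exponent $p$ has not been optimized, and no pointwise error
bound is claimed for temperature derivatives of the free energy.

\begin{thebibliography}{99}

\bibitem{Lifshitz} E.~M.~Lifshitz, Sov. Phys. JETP {\bf 2}, 73 (1956).

\bibitem{DLP} I.~E.~Dzyaloshinskii, E.~M.~Lifshitz, and L.~P.~Pitaevskii, Adv. Phys. {\bf 10}, 165 (1961).

\bibitem{Zwanzig} R.~Zwanzig, J. Stat. Phys. {\bf 9}, 215 (1973).

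\bibitem{CL} A.~O.~Caldeira and A.~J.~Leggett, Ann. Phys. {\bf 149}, 374 (1983).

\bibitem{FLO85} G.~W.~Ford, J.~T.~Lewis, and R.~F.~O'Connell, Phys. Rev. Lett. {\bf 55}, 2273 (1985).

\bibitem{Weiss} U.~Weiss, {\it Quantum Dissipative Systems}, 4th ed. (World Scientific, Singapore, 2012).

\bibitem{Barash} Yu.~S.~Barash, {\it Damped oscillators within the general theory of Casimir and van der Waals forces},
arXiv:2011.04960.

\bibitem{Makri} N.~Makri, J. Phys. Chem. B {\bf 103}, 2823 (1999).

\bibitem{Carollo} F.~Carollo, {\it Non-Gaussian dynamics of quantum fluctuations and mean-field limit in open quantum
central spin systems}, arXiv:2305.15547.

\bibitem{FM} M.~Fantechi and M.~Merkli, {\it Bosonization of noise effects in nonlocal quantum dynamics},
arXiv:2504.20891.

\bibitem{GVV} D.~Goderis, A.~Verbeure, and P.~Vets, Commun. Math. Phys. {\bf 128}, 533 (1990).

\bibitem{HL} K.~Hepp and E.~H.~Lieb, Ann. Phys. {\bf 76}, 360 (1973); Phys. Rev. A {\bf 8}, 2517 (1973).

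\bibitem{RLZ} J.~Rom\'an-Roche, F.~Luis, and D.~Zueco, Phys. Rev. Lett. {\bf 127}, 167201 (2021).

\bibitem{PF} V.~N.~Popov and S.~A.~Fedotov, Theor. Math. Phys. {\bf 51}, 363 (1982).

\bibitem{Lenk} K.~Lenk, J.~Li, P.~Werner, and M.~Eckstein, {\it Collective theory for an interacting solid in a
single-mode cavity}, arXiv:2205.05559.

\bibitem{RR} J.~Rom\'an-Roche, \'A.~G\'omez-Le\'on, F.~Luis, and D.~Zueco, {\it Linear response theory for cavity QED
materials at arbitrary light-matter coupling strengths}, arXiv:2406.11971.

\bibitem{PBB} G.~Puddu, P.~F.~Bortignon, and R.~A.~Broglia, Ann. Phys. {\bf 206}, 409 (1991).

\bibitem{AA} H.~Attias and Y.~Alhassid, Nucl. Phys. A {\bf 625}, 565 (1997); arXiv:nucl-th/9707037.

\bibitem{FLO88} G.~W.~Ford, J.~T.~Lewis, and R.~F.~O'Connell, Phys. Rev. A {\bf 37}, 4419 (1988).

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).

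\bibitem{NSY} B.~Nachtergaele, R.~Sims, and A.~Young, Contemp. Math. {\bf 717}, 93 (2018); J. Math. Phys. {\bf 60},
061101 (2019).

\bibitem{FB} H.~Falk and L.~W.~Bruch, Phys. Rev. {\bf 180}, 442 (1969).

\bibitem{DLS} F.~J.~Dyson, E.~H.~Lieb, and B.~Simon, J. Stat. Phys. {\bf 18}, 335 (1978).

\bibitem{Simon} B.~Simon, {\it Functional Integration and Quantum Physics} (Academic Press, New York, 1979).

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon, {\it Schr\"odinger Operators} (Springer, Berlin,
1987), Chap. 3.

\bibitem{Kliesch} M.~Kliesch, C.~Gogolin, M.~J.~Kastoryano, A.~Riera, and J.~Eisert, Phys. Rev. X {\bf 4}, 031019 (2014).

\bibitem{MW} B.~M.~McCoy and T.~T.~Wu, {\it The Two-Dimensional Ising Model} (Harvard Univ. Press, Cambridge, MA, 1973).

\bibitem{CHI} D.~Chelkak, C.~Hongler, and K.~Izyurov, Ann. Math. {\bf 181}, 1087 (2015).

\bibitem{Ellis} R.~S.~Ellis, {\it Entropy, Large Deviations, and Statistical Mechanics} (Springer, New York, 1985).

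\bibitem{Bimonte} G.~Bimonte, E.~Calloni, G.~Esposito, L.~Milano, and L.~Rosa, Phys. Rev. Lett. {\bf 94}, 180402 (2005).

\bibitem{Carlsson} O.~Carlsson, S.~Chattopadhyay, J.~B.~Curtis, F.~Lindel, L.~Graziotto, J.~Faist, and E.~Demler,
{\it Casimir stabilization of fluctuating electronic nematic order}, arXiv:2510.05088.

\end{thebibliography}
\end{document}
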